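\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\calC}{\mathcal C}

\title{The Sharp Count of Circuit Double Covers\\
for Critical Snarks and Graphs of Large Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu\v{s}ek and \v{S}\'amal conjectured that a bridgeless cubic graph on $n$ vertices has at
least $2^{n/2-1}$ circuit double covers, and proved it for 3-edge-colorable graphs.
We prove this exact bound for two further classes. The first consists of the graphs that become
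3-edge-colorable after deleting the three vertices of some path. It contains all critical
snarks and, more generally, all snarks that are not strong. The second consists of the graphs of
girth at least $15$ and the graphs of Euler genus at least $3(n-2)/10$.
The first result comes from a sharp lower bound on the number of covers containing a prescribed
circuit with 3-edge-colorable complement. For the second we show that every bridgeless cubic
graph has more than $6^{2n/5}>2^n$ nowhere-zero $\Z_2^3$-flows.
We do not settle the conjecture in full, but a smallest counterexample has to be a strong snark
of girth between $5$ and $14$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G=(V,E)$ is a connected cubic graph with $n$ vertices, and $E(v)$ is the set of
edges at a vertex~$v$. Graphs are simple except in Section~\ref{sec:full}.
A \emph{cycle} is a set of edges meeting every $E(v)$ in an even number of edges, and a
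\emph{circuit} is the edge set of a connected 2-regular subgraph. In a cubic graph a cycle is a
union of vertex-disjoint circuits. We write $z(H)$ for the dimension of the cycle space of a
graph~$H$, so that $z(G)=n/2+1$. For a set $D$ of edges, $G-D$ is the graph $(V,E\setminus D)$.

\begin{definition}[Flow]
A \emph{$\Z_2^k$-flow} is a map $f\colon E\to\Z_2^k$ whose values on each $E(v)$ add up to zero.
It is \emph{nowhere-zero} (\emph{NZ}) if it never takes the value~$0$.
\end{definition}

\begin{definition}[Double covers]
A \emph{$k$-cycle double cover} ($k$-CyDC) is a list of $k$ cycles in which every edge appears
exactly twice. A \emph{circuit double cover} (CiDC) is an unordered family of circuits with the
same property. We let $\nu(G)$ be the number of CiDCs of~$G$, and $\nu(G,D)$ the number of
those that contain a given circuit~$D$.
\end{definition}

Splitting the cycles of a CyDC into circuits gives a CiDC. Call a pair of edges at a common
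vertex a \emph{corner}. Since the three edges at a vertex are covered twice each, every corner lies
in exactly one circuit of a CiDC. In particular no circuit is repeated. Attaching a disk along each
circuit turns a CiDC into an embedding of $G$ in a closed surface.

The cycle double cover conjecture asserts that $\nu(G)\ge1$ for bridgeless~$G$. A proof was
given by OpenAI~\cite{openai} in 2026; see also Oum~\cite{oum}. Our subject is its counting version.

\begin{conjecture}[Hu\v{s}ek, \v{S}\'amal~\cite{hs}]\label{conj:count}
If $G$ is a bridgeless cubic graph on $n$ vertices, then $\nu(G)\ge 2^{n/2-1}$.
\end{conjecture}

Equality holds for the Klee graphs, which arise from $K_4$ by repeatedly expanding a vertex to a
triangle~\cite{hs}. In~\cite{hs2}, Hu\v{s}ek and \v{S}\'amal proved the conjecture for
3-edge-colorable graphs. For 3-connected graphs of girth $g\ge16$ they obtained
$\nu(G)=\Omega(2^{(1/2-3\log_2 6/g)n})$. This is about $2^{0.015n}$ for $g=16$, and it stays
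below the conjectured value for every fixed~$g$.

We prove the conjectured value for two classes that go beyond 3-edge-colorable graphs.
A \emph{snark} is a cyclically 4-edge-connected cubic graph of girth at least~5 with no
3-edge-coloring. It is \emph{critical} if deleting any two adjacent vertices makes it
3-edge-colorable. It is \emph{strong} if deleting any edge and suppressing its two ends leaves
a graph that is still not 3-edge-colorable.

\begin{theorem}\label{thm:path}
Let $G$ be a bridgeless cubic graph on $n$ vertices with a path $uvw$ such that
$G-\{u,v,w\}$ is 3-edge-colorable. Then $\nu(G)\ge2^{n/2-1}$.
In particular, this holds for all critical snarks and for all snarks that are not strong.
\end{theorem}

We derive it from a count of the covers through one prescribed circuit.

\begin{theorem}\label{thm:prescribed}
Let $D$ be a circuit of a connected cubic graph $G$ such that $G-D$ is 3-edge-colorable. Then
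\[
  \nu(G,D)\ge 2^{z(G-D)}.
\]
Moreover, this many distinct CiDCs arise from 5-CyDCs that have $D$ as a member.
\end{theorem}

The second class lies at the other extreme and involves no assumption on colorings.
The \emph{Euler genus} of $G$ is the least value of $2-\chi(S)$ over all closed surfaces $S$
in which $G$ embeds.

\begin{theorem}\label{thm:genus}
Let $G$ be a bridgeless cubic graph on $n$ vertices with girth $g$ and Euler genus~$h$. Then
\[
  \nu(G)\ge 6^{(2n+11)/5-3n/g}\qquad\text{and}\qquad \nu(G)\ge 6^{\,h-(n-2)/10}.
\]
In particular, $\nu(G)\ge2^{n/2-1}$ if $g\ge15$ or if $h\ge 3(n-2)/10$.
\end{theorem}

The first bound is exponential from girth~$8$ on. For sufficiently large girth it exceeds
$2^n$, which is more than the square of the conjectured value. The proof rests on a new estimate for
the number of flows. The estimate used in~\cite{hs2}, due to DeVos, Langhede, Mohar and
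\v{S}\'amal~\cite{dlms}, is $2^{n/2-1}$ for 3-connected cubic graphs. Ours more than doubles the
exponent, as $6^{2/5}>2.04$.

\begin{theorem}\label{thm:flows}
Every bridgeless cubic graph on $n$ vertices has at least $7\cdot6^{(2n+1)/5}$
NZ $\Z_2^3$-flows.
\end{theorem}

Conjecture~\ref{conj:count} itself remains open. Our results restrict a potential counterexample as follows.

\begin{corollary}\label{cor:minimal}
A smallest counterexample to Conjecture~\ref{conj:count} is a strong snark of girth between
$5$ and $14$ and of Euler genus less than $3(n-2)/10$. It has at least $34$ vertices.
\end{corollary}

This parallels two classical results on the existence problem: a smallest bridgeless cubic graph
without a CiDC would be a strong snark (Celmins~\cite{celmins}) of girth at least~12
(Huck~\cite{huck}).

\paragraph{A technical overview of the paper}
In Section~\ref{sec:circuit} we permute the colors on each component of $G-D$ so that a certain
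linear system becomes solvable. Its solutions form a coset of the cycle space of $G-D$, and they
give distinct CiDCs containing~$D$. In Section~\ref{sec:flows} we treat flows as points over the
field $\F_8$ and count the nowhere-zero ones by a degree argument.
Section~\ref{sec:critical} sums Theorem~\ref{thm:prescribed} over the circuits through one corner.
The sum is exactly $2^{n/2-1}$, because this is the number of cycles through a corner.
Section~\ref{sec:genus} converts flows into covers, and Section~\ref{sec:full} describes what is
still missing.

\paragraph{Relation to earlier work}
Theorem~\ref{thm:parity} below, and the way we apply it in Observation~\ref{obs:balanced}, come from
Ulyanov's proof of Sabidussi's compatibility conjecture~\cite{ulyanov}. An earlier parity lemma of
the same kind is due to Petrov~\cite{petrov}. Ulyanov deduces that a dominating circuit is a member
of a 5-CyDC, which is the case of Theorem~\ref{thm:prescribed} where the components of $G-D$ are single
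edges and claws. Parity criteria for 5-CyDCs appear in~\cite{hoffmann,hs2}.
Observation~\ref{obs:isolate} is a variant of the argument of Alon and F\"uredi~\cite{af}, and
Observation~\ref{obs:fibre} is from~\cite{hs2}. The new ingredients are the count of covers through a
circuit, its summation over a corner, and the choice of coordinates for flows.

\section{The constructions}\label{sec:constr}

\subsection{Covers through a prescribed circuit}\label{sec:circuit}

We use the nonzero elements of $\F_4$ as the three colors. For $x,y\in\F_4$ put
\[
  N(x)=x^3,\qquad B(x,y)=N(x+y)+N(x)+N(y)=x^2y+xy^2 .
\]
Both take values in $\Z_2$, and $N(x)=1$ exactly when $x\ne0$. The form $B$ is symmetric and
$\Z_2$-bilinear. For $x\neq 0$, the kernel of $B(x,\cdot)$ is $\{0,x\}$. By induction,
\begin{equation}\label{eq:polar}
  N(x_1+\dots+x_k)=\sum_i N(x_i)+\sum_{j<i}B(x_i,x_j).
\end{equation}
We need the following parity result, and we recall its short proof.

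\begin{theorem}[Ulyanov~\cite{ulyanov}]\label{thm:parity}
Let $U$ be a finite set. For distinct $K,L\in U$ let $\beta_{KL}\colon\F_4\times\F_4\to\Z_2$ be
$\Z_2$-bilinear, with $\beta_{KL}(x,y)=\beta_{LK}(y,x)$. Then the system
\[
  \sum_{L\ne K}\beta_{KL}(t_K,t_L)=0\qquad(K\in U)
\]
has an odd number of solutions in which every $t_K\in\F_4$ is nonzero.
\end{theorem}

\begin{proof}
For $S\subseteq U$ consider the solutions in $\F_4^U$ that vanish outside~$S$. If $S=\emptyset$ there
is one. Otherwise we have $2|S|$ binary variables and $|S|$ equations of degree at most two. The
equations add up to zero identically, so one of them can be omitted. By the Chevalley--Warning
theorem the number of these solutions is even. Inclusion--exclusion over $S$ gives the claim.
\end{proof}

For the rest of this subsection fix a circuit $D$, with vertices $v_1,\dots,v_\ell$ in cyclic order.
Let $d_i$ be the edge of $D$ from $v_i$ to $v_{i+1}$, with indices modulo~$\ell$, and put $H=G-D$.
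In $H$ the vertices $v_i$ have degree one and all other vertices have degree three.
Let $e_i$ be the edge of $H$ at~$v_i$. For a component $K$ of $H$ put $I_K=\{i: v_i\in V(K)\}$.

Let $\varphi\colon E(H)\to\F_4\setminus\{0\}$ be a proper edge-coloring, and write
\[
  a_i=\varphi(e_i),\qquad s_i=a_1+\dots+a_i,\qquad s_0=0 .
\]
The colors at a vertex of degree three add up to zero. Adding the colors at all vertices of~$K$
counts every edge twice, and so
\begin{equation}\label{eq:zerosum}
  \sum_{i\in I_K}a_i=0\qquad\text{for every component }K.
\end{equation}
In particular $s_\ell=s_0$.

\begin{definition}
The coloring $\varphi$ is \emph{balanced} if
$\sum_{i\in I_K}\bigl(1+B(a_i,s_{i-1})\bigr)=0$ in $\Z_2$ for every component $K$ of~$H$.
\end{definition}

\begin{observation}\label{obs:balanced}
If $H$ is 3-edge-colorable, then it has a balanced coloring.
\end{observation}

\begin{proof}
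Start with any proper coloring $\varphi$. For components $K,L$ and $x,y\in\F_4$ define
\[
  \beta_{KL}(x,y)=\sum_{\substack{i\in I_K,\ j\in I_L\\ j<i}}B(xa_i,ya_j).
\]
This is $\Z_2$-bilinear. For $K\ne L$, equation~\eqref{eq:zerosum} gives
\[
  \beta_{KL}(x,y)+\beta_{LK}(y,x)=B\Bigl(x\sum_{i\in I_K}a_i,\ y\sum_{j\in I_L}a_j\Bigr)=0 .
\]
Choose nonzero elements $t_K$ by Theorem~\ref{thm:parity}, and multiply the colors on each $K$ by~$t_K$.
The new coloring is proper. For it, the sum in the definition of balance at $K$ equals
\[
  |I_K|+\beta_{KK}(t_K,t_K)+\sum_{L\ne K}\beta_{KL}(t_K,t_L).
\]
The last sum is zero by the choice of the $t_K$. By~\eqref{eq:polar} and~\eqref{eq:zerosum}, the first two
terms add up to $N\bigl(\sum_{i\in I_K}t_Ka_i\bigr)=0$.
\end{proof}

Now fix a balanced coloring $\varphi$. Consider the following system in variables
$\delta_e\in\Z_2$, $e\in E(H)$:
\begin{align}
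  \left.
  \begin{aligned}
    \sum_{e\in E(v)}\delta_e&=1 &&\quad v\in V\setminus\{v_1,\dots,v_\ell\},\\
    \delta_{e_i}&=B(a_i,s_{i-1}) &&\quad 1\le i\le\ell .
  \end{aligned}
  \qquad\right\}\label{eq:system}
\end{align}

\begin{observation}\label{obs:solutions}
System~\eqref{eq:system} has exactly $2^{z(H)}$ solutions.
\end{observation}

\begin{proof}
The system asks for a subgraph of $H$ with prescribed degree parities. It is solvable exactly when the
right-hand sides add up to zero on every component, and its solutions then form a coset of the cycle
space of~$H$. All degrees in $H$ are odd, so a component $K$ has an even number of vertices. The number of
its vertices of degree three is therefore congruent to $|I_K|$ modulo~2. Thus the condition for
solvability is precisely that $\varphi$ is balanced.
\end{proof}

For a solution $\delta$ and $x\in\F_4$ define
\[
  C_x=\{e\in E(H): B(\varphi(e),x)=\delta_e\}\ \cup\ \{d_i: s_i=x\}.
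\]

\begin{observation}\label{obs:cover}
The four sets $C_x$ together with $D$ form a 5-CyDC of~$G$. The two labels $x$ for which $C_x$ contains a
given edge $e\in E(H)$ add up to $\varphi(e)$.
\end{observation}

\begin{proof}
The solutions $x$ of $B(\varphi(e),x)=\delta_e$ form a coset of $\{0,\varphi(e)\}$. This proves the second
statement, and it shows that the edges of $H$ are covered twice. An edge of $D$ lies in $D$ and in exactly
one~$C_x$.

It remains to check that each $C_x$ is a cycle. At $v_i$, the edges $d_{i-1}$ and $d_i$ have the labels
$s_{i-1}$ and $s_i=s_{i-1}+a_i$. By the second line of~\eqref{eq:system} these are exactly the two labels
of~$e_i$. At any other vertex $v$ we have, modulo two,
\[
  |C_x\cap E(v)|=\sum_{e\in E(v)}\bigl(1+\delta_e+B(\varphi(e),x)\bigr)=3+1+B(0,x)=0. \qedhere
\]
\end{proof}

Different CyDCs often split into the same CiDC. This does not happen within our family.

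\begin{observation}\label{obs:distinct}
Distinct solutions of~\eqref{eq:system} give distinct CiDCs.
\end{observation}

\begin{proof}
Suppose that $\delta$ and $\delta'$ give the same CiDC~$\calC$. Each of them assigns a label in $\F_4$ to
every circuit of $\calC\setminus\{D\}$. Let $\Delta(A)$ be the difference of the two labels of a circuit~$A$.
By Observation~\ref{obs:cover}, $\Delta$ has the same value on the two circuits through an edge of~$H$.
Any two circuits of $\calC\setminus\{D\}$ through a common vertex share an edge of $H$ there, so they have
the same value of~$\Delta$. Every edge of $G$ lies in a circuit of $\calC\setminus\{D\}$ and $G$ is connected.
Hence $\Delta$ is constant.

The circuit other than $D$ through $d_\ell$ has the label $s_\ell=0$ in both labelings, so $\Delta=0$.
Finally, $\delta_e=B(\varphi(e),x)=\delta'_e$, where $x$ is the label of either circuit through~$e$.
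\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
Take a balanced coloring by Observation~\ref{obs:balanced}. By
Observations~\ref{obs:solutions}, \ref{obs:cover} and~\ref{obs:distinct}, it yields $2^{z(G-D)}$
5-CyDCs with $D$ as a member, and these split into pairwise distinct CiDCs.
\end{proof}

\subsection{Many nowhere-zero flows}\label{sec:flows}

We identify $\Z_2^3$ with the additive group of $\F_8$. The flows on $G$ then form a vector space $W$
over $\F_8$ of dimension $r=n/2+1$. The argument needs one NZ flow to start from.

\begin{theorem}[Jaeger~\cite{jaeger}, Kilpatrick~\cite{kilpatrick}]\label{thm:8flow}
A bridgeless graph has a NZ $\Z_2^3$-flow.
\end{theorem}

For a set $X\subseteq\F_8^r$, a point $a\in X$ and $1\le i\le r$, put
\[
  A_i(a)=\{x_i:\ x\in X,\ x_j=a_j\text{ for all }j<i\}.
\]
These are the values that the $i$-th coordinate can still take once the earlier ones have been revealed.

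\begin{observation}\label{obs:isolate}
Let $P\in\F_8[x_1,\dots,x_r]$, and suppose that $X=\{x\in\F_8^r:P(x)\ne0\}$ is nonempty.
Then there is $a\in X$ such that the numbers $k_i=|A_i(a)|$ satisfy
\[
  |X|\ge\prod_{i=1}^r k_i\qquad\text{and}\qquad \sum_{i=1}^r(k_i-1)\ge 7r-\deg P .
\]
\end{observation}

\begin{proof}
Choose the coordinates of $a$ in order. Among the points of $X$ that agree with $a_1,\dots,a_{i-1}$, let
$a_i$ be a least frequent one of the $k_i$ values taken by the $i$-th coordinate. Step $i$ divides the number
of remaining points by at least $k_i$, and one point is left at the end. This gives the first inequality.

The polynomial
\[
  Q(x)=\prod_{i=1}^r\ \prod_{b\in A_i(a)\setminus\{a_i\}}(x_i-b)
\]
does not vanish at~$a$. It vanishes at every other $x\in X$, as one sees from the first coordinate where $x$
differs from~$a$. Hence $\sum_{x\in\F_8^r}P(x)Q(x)=P(a)Q(a)\ne0$. A monomial of degree less than $7r$ has
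an exponent at most~6, and so its sum over $\F_8^r$ is zero. Therefore $\deg P+\deg Q\ge7r$, which is the
second inequality.
\end{proof}

The two inequalities give the best bound on $|X|$ when all the $k_i$ are small. We therefore look for
coordinates that leave few choices at each step.

\begin{observation}\label{obs:coordinates}
Let $G$ be bridgeless. There are edges $e_1,\dots,e_r$ such that $f\mapsto(f(e_1),\dots,f(e_r))$ is an
isomorphism $W\to\F_8^r$ with the following property. For $1\le i<r$, the NZ flows with given values on
$e_1,\dots,e_i$ take at most six different values on~$e_{i+1}$.
\end{observation}

\begin{proof}
Let $W_i$ be the space of flows vanishing on $e_1,\dots,e_i$. We maintain $\dim W_i=r-i$. Any edge can serve
as $e_1$, because every edge lies in a circuit.

Suppose that $1\le i<r$, and let $F$ be the set of edges on which some flow of $W_i$ is nonzero. Then
$F\ne\emptyset$ and $e_1\notin F$. As $G$ is connected, some vertex $v$ is incident both with an edge of $F$
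and with an edge $e'\notin F$. Let $e_{i+1}$ be an edge of $F$ at~$v$. Then $\dim W_{i+1}=r-i-1$.

Two flows that agree on $e_1,\dots,e_i$ differ by an element of $W_i$, so they agree on~$e'$. For a NZ flow
$f$ the value $f(e')$ is nonzero, and so is the value $f(e')+f(e_{i+1})$ on the third edge at~$v$. Thus
$f(e_{i+1})$ avoids the two distinct elements $0$ and $f(e')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
Use the coordinates of Observation~\ref{obs:coordinates}. The value of a flow on any edge is a linear form in
these coordinates. Let $P$ be the product of these $3n/2$ forms. Then $X=\{x:P(x)\ne0\}$ is the set of NZ
flows, and it is nonempty by Theorem~\ref{thm:8flow}.

Apply Observation~\ref{obs:isolate}. We have $k_1=7$, since $X$ is closed under multiplication by nonzero
scalars. For $i\ge2$ we have $k_i\le6$. Hence
\[
  \sum_{i=2}^r(k_i-1)\ \ge\ 7\Bigl(\frac n2+1\Bigr)-\frac{3n}2-6\ =\ 2n+1 .
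\]
By convexity, $k\ge6^{(k-1)/5}$ for $1\le k\le6$. It follows that
$|X|\ge7\prod_{i\ge2}k_i\ge7\cdot6^{(2n+1)/5}$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Snarks that are not strong}\label{sec:critical}

The next identity turns Theorem~\ref{thm:prescribed} into the conjectured number without any loss.

\begin{observation}\label{obs:corner}
Let $R$ be a corner of a bridgeless cubic graph $G$. With both sums taken over the circuits $D$ that
contain~$R$,
\[
  \nu(G)=\sum_{D\supseteq R}\nu(G,D)\qquad\text{and}\qquad
  2^{n/2-1}=\sum_{D\supseteq R}2^{z(G-D)} .
\]
\end{observation}

\begin{proof}
The first equality holds because each CiDC has exactly one circuit containing~$R$.

For the second we count the cycles that contain~$R$. Let $v$ be the vertex of the corner. Restriction to $E(v)$ maps
the cycle space linearly into the two-dimensional space of even subsets of $E(v)$. Each of the three edges at $v$
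lies in a circuit, so this map is onto. Hence exactly $2^{z(G)-2}=2^{n/2-1}$ cycles contain~$R$.
On the other hand, such a cycle consists of a unique circuit $D\supseteq R$ together with an arbitrary
cycle of $G-D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $R=\{uv,vw\}$, and let $D$ be a circuit containing~$R$. The vertices $u,v,w$ have degree one in $G-D$.
Take a 3-edge-coloring of $G-\{u,v,w\}$ and restrict it to the edges outside~$D$. At most three edges of $G-D$
are left uncolored. Each has an end of degree one and so meets at most two other edges. We can therefore color
them one at a time, and $G-D$ is 3-edge-colorable. Theorem~\ref{thm:prescribed} and
Observation~\ref{obs:corner} now give
\[
  \nu(G)=\sum_{D\supseteq R}\nu(G,D)\ \ge\ \sum_{D\supseteq R}2^{z(G-D)}=2^{n/2-1}.
\]

A critical snark satisfies the hypothesis for every path $uvw$. If a snark is not strong, then deleting some
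edge $uv$ and suppressing its ends gives a 3-edge-colorable graph. That graph contains $G-\{u,v\}$, so the
hypothesis holds with $w$ any other neighbor of~$v$.
\end{proof}

Klee graphs are 3-edge-colorable and have exactly $2^{n/2-1}$ CiDCs. So the inequality in this proof is
tight for them term by term. Consequently, Theorem~\ref{thm:prescribed} holds with equality for every circuit of
every Klee graph.

\subsection{Large girth and large genus}\label{sec:genus}

We say that a CiDC $\calC$ \emph{carries} a flow $f\colon E\to\Z_2^3$ if its circuits can be labeled by
elements of $\Z_2^3$ so that, for every edge $e$, the labels of the two circuits through $e$ add up
to~$f(e)$. The main step of the proof of the cycle double cover conjecture can be stated as follows.

\begin{theorem}[OpenAI~\cite{openai}; see also~\cite{oum,hs2}]\label{thm:openai}
For every NZ $\Z_2^3$-flow $f$ on a cubic graph there is an 8-CyDC $(C_x)_{x\in\Z_2^3}$ such that
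$f(e)=x+y$ whenever $e\in C_x\cap C_y$ and $x\ne y$. In particular, $f$ is carried by some CiDC.
\end{theorem}

\begin{observation}[Hu\v{s}ek, \v{S}\'amal~\cite{hs2}]\label{obs:fibre}
A CiDC with $c$ circuits carries at most $7\cdot6^{c-2}$ NZ $\Z_2^3$-flows.
\end{observation}

\begin{proof}
In a labeling that produces a NZ flow, the three circuits at each vertex have distinct labels. Order the vertices
so that each one except the first has an earlier neighbor. The circuits at the first vertex can be labeled in
$8\cdot7\cdot6$ ways. At a later vertex, the two circuits through the edge to an earlier neighbor already have
labels. If the third circuit is new, there are at most six choices for it. This gives at most
$8\cdot7\cdot6^{c-2}$ labelings. The eight translates of a labeling produce the same flow.
\end{proof}

Together with Theorem~\ref{thm:flows} this gives a weighted count that is valid for all graphs.

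\begin{corollary}\label{cor:weighted}
If $G$ is a bridgeless cubic graph on $n$ vertices, then
\[
  \sum_{\calC}6^{|\calC|}\ \ge\ 6^{(2n+11)/5},
\]
where the sum runs over all CiDCs of $G$ and $|\calC|$ is the number of circuits of~$\calC$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:openai} and Observation~\ref{obs:fibre}, the number of NZ $\Z_2^3$-flows is at most
$\sum_\calC7\cdot6^{|\calC|-2}$. By Theorem~\ref{thm:flows} it is at least $7\cdot6^{(2n+1)/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
The lengths of the circuits of a CiDC $\calC$ add up to $3n$, so $|\calC|\le3n/g$. The surface defined by
$\calC$ has Euler characteristic $|\calC|-n/2$, so also $|\calC|\le n/2+2-h$. Substituting either bound into
Corollary~\ref{cor:weighted} gives the two inequalities.

If $g\ge15$ or $h\ge3(n-2)/10$, then one of them yields $\nu(G)\ge6^{(n-2)/5}$. Since $6^2>2^5$, this is at
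least $2^{(n-2)/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
Hu\v{s}ek and \v{S}\'amal~\cite{hs} showed that a smallest counterexample has no nontrivial edge-cut of size
less than four and no circuit of length four. It is therefore cyclically 4-edge-connected and has girth at
least~5. By Theorem~\ref{thm:path} it is not 3-edge-colorable, and it is a strong snark.
Theorem~\ref{thm:genus} bounds its girth and its genus from above. Finally, the computer enumeration of Brinkmann,
Goedgebeur, H\"agglund and Markstr\"om~\cite{bghm} shows that no strong snark has fewer than 34 vertices.
\end{proof}

\subsection{The full conjecture}\label{sec:full}

Observation~\ref{obs:corner} suggests that the coloring hypothesis in Theorem~\ref{thm:prescribed} should be
unnecessary. In this subsection we allow parallel edges. Neither Section~\ref{sec:circuit} nor
Observation~\ref{obs:corner} uses simplicity.

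\begin{conjecture}\label{conj:local}
Every circuit $D$ of a bridgeless cubic graph $G$ satisfies $\nu(G,D)\ge2^{z(G-D)}$.
\end{conjecture}

This would imply Conjecture~\ref{conj:count}. As evidence for it, we show that the usual circuit extension
argument (see~\cite{ej}) preserves this bound exactly.

\begin{observation}\label{obs:extension}
Let $(G,D)$ be a counterexample to Conjecture~\ref{conj:local} with $n$ minimum. Then $G-D$ is not
3-edge-colorable, and no edge of $D$ has both ends in the same component of $G-D$.
\end{observation}

\begin{proof}
The first statement is Theorem~\ref{thm:prescribed}, and it implies $n\ge4$. Put $H=G-D$, and suppose that the
ends $p,q$ of an edge $d\in D$ lie in one component of~$H$.

Let $Q$ be a path from $p$ to $q$ in~$H$. Its inner vertices are not on $D$, so
$D_Q=(D\setminus\{d\})\cup Q$ is a circuit of $G-d$. This circuit passes through $p$ and $q$, and therefore
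$G-d$ is connected and bridgeless. Suppress $p$ and $q$ and use the minimality of~$n$. We find that $G-d$ has at
least $2^{z(H-Q)}$ CiDCs containing~$D_Q$.

In each of them, replace $D_Q$ by the two circuits $D$ and $Q\cup\{d\}$. The result is a CiDC of $G$
containing~$D$. It determines both $Q$ and the original cover, because $Q\cup\{d\}$ is its second circuit
through~$d$. Hence $\nu(G,D)\ge\sum_Q2^{z(H-Q)}$. The right-hand side counts the subgraphs of $H$ whose vertices of odd degree
are exactly $p$ and~$q$, and there are $2^{z(H)}$ of them. This is a contradiction.
\end{proof}

We were not able to handle the remaining case, in which an uncolorable component of $G-D$ is attached to $D$ only
at pairwise nonconsecutive vertices.

\end{document}
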